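\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}

\title{Smooth superpositions over $\mathbb Q_p$ and on large subsets of the real cube.\\
Applications to Hilbert's thirteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{coro}{\textbf{Corollary}}
\newtheorem{prop}{\textbf{Proposition}}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\proof{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\maketitle

\begin{quote}
{\bf Abstract:}
{\small Is every analytic function a superposition of functions of class $C^k$ of fewer variables? We settle this smooth form of Hilbert's thirteenth problem over $\Q_p$, and over $\R$ up to sets of arbitrarily small measure. In both settings the answer is yes for every finite $k$ and no for $k=\infty$. Functions of two variables suffice over $\Q_p$; functions of one variable and addition suffice over $\R$. For $k=1$ we also find how much smoothness is needed: to pass from $n$ to $m$ variables, the threshold is Vitushkin's exponent $n/m$.}
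\end{quote}

\section{Introduction}

Hilbert \cite{hil} expected that a root $X(x,y,z)$ of
$$ X^7+xX^3+yX^2+zX+1=0 \eqno({\cal H}) $$
could not be built from functions of two variables. For continuous functions this was refuted by Arnol'd \cite{arn} and Kolmogorov \cite{kol2}: any continuous function on $[0,1]^n$ has the form
$$ f(x)=\sum_{q=1}^{2n+1}h_q\Bigl(\sum_{i=1}^n\psi_{q,i}(x_i)\Bigr) $$
with continuous $h_q$ and $\psi_{q,i}$. Fridman \cite{fri} made the $\psi_{q,i}$ Lipschitz, and Zubarev \cite{zub} gave a $p$-adic analogue for continuous functions.

Two classical obstructions appear when the components have to be differentiable. Vitushkin \cite{vit1} showed that some functions of smoothness $r$ in $n$ variables are not superpositions of $C^k$ functions of $m$ variables if $r<kn/m$. A count of derivatives, due to Hilbert and Ostrowski \cite{ost}, shows that some analytic functions are not superpositions of $C^\infty$ functions of fewer variables. Neither applies to an analytic function and components of finite smoothness. Kolmogorov conjectured that representation fails there too, already for $C^1$ components (see \cite{vit2}). Vitushkin and Henkin \cite{vihe} proved such a failure for linear superpositions with fixed inner functions.

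The question, and both obstructions, also make sense over $\Q_p$ and on real sets of positive measure. We show that in these two settings the answer is the opposite of the conjectured one.\\

Let us fix the notation. The triple $(K,I,b)$ is either $(\R,[0,1],2)$ or $(\Q_p,\Z_p,p)$. We give $K^d$ the maximum norm and $I^d$ its Lebesgue or Haar probability measure. For $s>0$ and $E\subset K^d$ closed, we write $f\in\Lambda^s(E)$ if there are bounded functions $f_\beta:E\to K$ ($|\beta|<s$), with $f_0=f$, such that
$$ f_\beta(y)-\sum_{|\beta+\gamma|<s}\binom{\beta+\gamma}{\beta}f_{\beta+\gamma}(x)(y-x)^\gamma=O\bigl(|x-y|^{s-|\beta|}\bigr) \eqno(1) $$
uniformly on $E$. This is a Banach space. A function on $K^d$ is of class $C^k$ if it satisfies the same formulas with $|\beta+\gamma|\le k$ and remainders $o(|x-y|^{k-|\beta|})$, uniformly on compact sets. Over $\R$ this is the usual notion. We have $\Lambda^s\subset C^k$ for $s>k$, and analytic functions on $I^n$ belong to every $\Lambda^r(I^n)$.

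A {\it $C^k$ superposition in $m$ variables} is a function obtained from the coordinates by finitely many additions and substitutions into $C^k$ functions $K^d\to K$ with $d\le m$. These functions are its {\it components}.\\

In part 2 we construct a representation
$$ f(x)=\sum_q \ell_q(x)^{e_q}\,h_q\bigl(\Psi(x)\bigr)+\sum_q G_q\Bigl(\ell'_q(x),\,h'_q\bigl(\Psi(x)\bigr)\Bigr) \eqno({\cal S}) $$
in which the sums are finite, $\ell_q,\ell'_q$ are linear forms, and $\Psi$ has $m$ coordinates of the form $\sum_i\psi_{\nu,i}(x_i)$. All the functions involved are of class $C^k$. Formula $({\cal S})$ holds for every $f\in\Lambda^r(I^n)$ as soon as
$$ r>k\,\max\Bigl(\frac nm\,,\,k\Bigr)+k-1 . \eqno(2) $$
It is valid on all of $\Z_p^n$, and on a subset of $[0,1]^n$ of measure as close to $1$ as we wish. In the real case the $G_q$ reduce to functions of one variable.

Part 3.1 applies this to $({\cal H})$ and to arbitrary measures. Part 3.2 shows that $k=\infty$ is impossible, and that for $k=1$ the exponent $n/m$ in (2) cannot be lowered.\\

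{\bf Remarks: 1.} Coding a point by its digits goes back to Kolmogorov. Schmidt-Hieber \cite{sch} used such a code to transfer H\"older regularity of order at most one to the outer function, and injective functions with zero derivative are classical in $p$-adic analysis \cite{schik}. Proposition 1 below is a variant of these ideas. Storing Taylor coefficients in the digits of one number is a known device in approximation by neural networks (see \cite{yazh}, \cite{nag}). The main point here is Proposition 3, where a single $C^k$ function reads infinitely many such coefficients and the resulting identity is exact.

{\bf 2.} We do not decide Kolmogorov's conjecture on the whole real cube. Our result shows that no argument which survives the removal of a set of small measure can prove it. Over $\Q_p$ we leave open the case $m=1$, and we do not claim that (2) is sharp for $k\ge2$.

\section{Explicit construction of the representation $({\cal S})$}

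Let $1\le m<n$ and $k\ge1$ be integers, and let $r$ satisfy (2). Since (2) is strict, we can fix real numbers such that
$$ k<s<k+1,\qquad N>\max(n/m,s),\qquad t=sN<t_2<t_1, $$
$$ \sigma>s-1,\qquad \kappa>1,\qquad r/\kappa>t_1+\sigma . $$
We also fix an integer $R$ with $\kappa^R>t_1+r$ and $\kappa^R(t_1-t_2)>r$. We put $j_l=l+\lfloor\kappa^l\rfloor$ and $J=\{j_1<j_2<\cdots\}$, so that $j_{l+1}/j_l\to\kappa$.

For $j\ge1$ we define a scale $d_j\in K$ and a truncation $[z]_j$ as follows.
\begin{itemize}
\item If $K=\R$, then $d_j=2^{-j}$ and $[z]_j=d_j\lfloor z/d_j\rfloor$ for $z\in\R$.
\item If $K=\Q_p$, then $d_j=p^j$, and for $z\in\Z_p$, $[z]_j$ is the integer of $[0,p^j)$ congruent to $z$ modulo $p^j$.
\end{itemize}
In both cases $|d_j|=b^{-j}$, and $\tau_j(z):=(z-[z]_j)/d_j$ lies in $I$. On vectors, $[\,\cdot\,]_j$ and $\tau_j$ act coordinatewise.

Let ${\cal L}$ be the set of nonzero linear forms on $K^n$ with coefficients in $\{0,1,\dots,\lceil r\rceil\}$. It contains the coordinates. For each integer $0\le a<r$, the powers $\ell^a$ ($\ell\in{\cal L}$) span the homogeneous polynomials of degree $a$. Indeed, a nonzero linear functional vanishing on them would give a nonzero polynomial of degree $a$ vanishing on the grid $\{0,\dots,\lceil r\rceil\}^n$.

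If $K=\Q_p$ we put $A=\Z_p^n$. If $K=\R$ we take a small $\eta>0$ and consider the compact set
$$ A=\Bigl\{x\in[0,1]^n\ \Big|\ {\rm dist}\bigl(\ell(x),2^{-j}\Z\bigr)\ge \eta\,j^{-2}2^{-j}\ \text{ for all }\ell\in{\cal L},\ j\ge1\Bigr\}. $$
Each $\ell(x)$ is uniformly distributed modulo $2^{-j}$. So the complement of $A$ has measure at most $2\eta\,|{\cal L}|\sum j^{-2}$, which is as small as we wish.

In both cases there is $c>0$ such that, for $x,y\in A$ and $\ell\in{\cal L}$,
$$ |x-y|<\rho_j:=c\,j^{-2}b^{-j}\quad\Longrightarrow\quad[\ell(x)]_j=[\ell(y)]_j . $$
We call $u:A\to K$ a {\it $j$-step function} if $u(x)=u(y)$ whenever $|x-y|<\rho_j$. It is then an $i$-step function for all $i\ge j$. We say that $F$ is {\it flat of order $t$} if it is bounded and $F(x)-F(y)=O(|x-y|^t)$. A $j$-step function $u$ satisfies $|u(x)-u(y)|\le2\|u\|_\infty\rho_j^{-t}|x-y|^t$, and $t_2>t$. Hence:
\begin{quote}
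$(\star)$ \ {\it if each $u_j$ is a $j$-step function and $u_j=O(b^{-t_2j})$, then $\sum_ju_j$ is flat of order $t$ on $A$.}
\end{quote}

We will need to extend flat functions. A function which is flat of order $s$ on a compact set $E\subset K^d$ satisfies (1) with $f_\beta=0$ for $\beta\neq0$, and it extends to an element of $\Lambda^s(K^d)$.

Over $\R$ this follows from Whitney's theorem: every element of $\Lambda^s(E)$ extends to $\Lambda^s(\R^d)$ (\cite{ste}, Ch.~VI, Theorem 4). Over $\Q_p$, choose a point of $E$ in each ball that meets $E$. Send $x\notin E$ to the point chosen in the smallest ball that contains $x$ and meets $E$. By the ultrametric inequality this defines a $1$-Lipschitz retraction onto $E$, and we compose with it.\\

We first represent the flat functions.

\begin{prop}
There are functions $\psi_{\nu,i}\in\Lambda^s(K)$ $(0\le\nu<m,\ 1\le i\le n)$ with the following property. If $\Psi(x)=\bigl(\sum_i\psi_{\nu,i}(x_i)\bigr)_\nu$, then every function flat of order $t$ on $A$ is equal on $A$ to $h\circ\Psi$ for some $h\in\Lambda^s(K^m)$.
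\end{prop}

\proof Write $x_i=\sum_{j\ge1}x_{i,j}2^{-j}$, or $x_i=\sum_{j\ge1}x_{i,j}p^{j-1}$, with digits in $\{0,\dots,b-1\}$. On $A$ this expansion is unique. Number the digits by
$$ e=n(j-1)+i-1=mq+\nu,\qquad 0\le\nu<m . $$
Put $\lambda=Nm/n>1$, and $w_q=2^{-\lambda q}$ or $w_q=p^{\lceil\lambda q\rceil}$ according to the field. Then $|w_q|$ is comparable to $b^{-Nj}$. On the $i$-th projection of $A$ we define $\psi_{\nu,i}(x_i)=\sum x_{i,j}w_q$, where the sum runs over the $j$ for which $e\equiv\nu$ modulo $m$.

If the first digit at which $x_i$ and $y_i$ differ is the $j$-th, then $|x_i-y_i|$ is at least a constant times $j^{-2}b^{-j}$, whereas $\psi_{\nu,i}(x_i)-\psi_{\nu,i}(y_i)=O(b^{-Nj})$. As $N>s$, the function $\psi_{\nu,i}$ is flat of order $s$. We extend it to $K$.

Now let $x\ne y$ in $A$. Let $e=mq+\nu$ be the first index at which their digits differ, and $j$ its level, so that $|x-y|\le b^{1-j}$. In the $\nu$-th coordinate of $\Psi(x)-\Psi(y)$, the term of index $q$ dominates. Over $\Q_p$ this is because the $|w_q|$ decrease strictly. Over $\R$ it is because $\sum_{q'>q}w_{q'}=w_q/(2^\lambda-1)$ with $2^\lambda-1>1$. Therefore
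$$ |\Psi(x)-\Psi(y)|\ge c'\,|x-y|^N $$
for some $c'>0$. If $F$ is flat of order $t=sN$, then $F\circ\Psi^{-1}$ is flat of order $s$ on the compact set $\Psi(A)$. We take for $h$ an extension of it.
\qed

Next we expand an arbitrary $f$ in a series whose terms are, up to a step function, functions of one linear form.

\begin{prop}
Every $f\in\Lambda^r(I^n)$ can be written on $A$ as
$$ f(x)=\sum_{\ell\in{\cal L}}\ \sum_{0\le a<r}\ \sum_{j\in J}u_j^{\ell,a}(x)\,\tau_j\bigl(\ell(x)\bigr)^a , $$
where $u_j^{\ell,a}$ is a $j$-step function and $u_j^{\ell,a}=O(b^{-(t_1+\sigma)j})$.
\end{prop}

\proof Put $P_0=0$ and $P_l(x)=\sum_{|\beta|<r}f_\beta([x]_{j_l})\,(x-[x]_{j_l})^\beta$ for $l\ge1$. By (1), $P_l\to f$ uniformly.

Let $l\ge2$ and $j=j_l$. We expand the Taylor polynomial defining $P_{l-1}$ around the point $[x]_j$, and apply (1) to the pair $[x]_{j_{l-1}},[x]_j$. This gives
$$ P_l(x)-P_{l-1}(x)=\sum_{|\beta|<r}c_{j,\beta}(x)\,\tau_j(x)^\beta , $$
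where $c_{j,\beta}$ depends only on $[x]_j$ and
$$ c_{j,\beta}=O\bigl(b^{-(r-|\beta|)j_{l-1}}\,b^{-|\beta|j}\bigr)=O\bigl(b^{-rj_{l-1}}\bigr)=O\bigl(b^{-(t_1+\sigma)j}\bigr). $$
The last step uses $r/\kappa>t_1+\sigma$. For $l=1$ the same formula holds with bounded coefficients.

Each $\tau_j(x)^\beta$ is a fixed linear combination of the powers $\ell(\tau_j(x))^{|\beta|}$, $\ell\in{\cal L}$. Moreover
$$ \ell(\tau_j(x))-\tau_j(\ell(x))=\bigl([\ell(x)]_j-\ell([x]_j)\bigr)/d_j . $$
The left side is bounded uniformly in $j$, and the right side is a $j$-step function. The binomial formula finishes the proof.
\qed

It remains to sum each of these series with finitely many components. We will write the coefficients $u_j(x)$ in separate blocks of digits of one flat function $\gamma(x)$, and read all the blocks at once.

\begin{prop}
Let $z=\ell(x)$ with $\ell\in{\cal L}$, and let $0\le a<r$. For $j\in J$, let $u_j=O(b^{-(t_1+\sigma)j})$ be a $j$-step function. Then on $A$
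$$ \sum_{j\in J}u_j(x)\,\tau_j(z)^a=\sum_{e=0}^a z^eF_e(x)+\sum_{q=1}^RG_q\bigl(z,\gamma^{(q)}(x)\bigr), $$
where the $F_e$ and $\gamma^{(q)}$ are flat of order $t$ and $G_q\in\Lambda^s(K^2)$. If $K=\R$, one can take
$$ G_q(z,w)=\sum_{\mu=0}^{a+1}\lambda_\mu\,g_q(z+\mu w) $$
with $\lambda_\mu\in\Q$ and $g_q\in\Lambda^s(\R)$.
\end{prop}

\proof Expanding $\tau_j(z)^a=d_j^{-a}(z-[z]_j)^a$, we get
$$ \tau_j(z)^a=\sum_{e=0}^a\theta_{j,e}(x)\,z^e , \eqno(3) $$
where $\theta_{j,e}=O(b^{rj})$ is a $j$-step function. So any finite number of terms of the series can be put into $\sum z^eF_e$.

We split the remaining indices $j_l$ according to $l$ modulo $R$, and treat one class $J'$. Its least element may be assumed as large as we wish. For $j\in J'$, let $j'$ be the next element of $J'$. By the choice of $R$ we may assume that
$$ j'\ge(t_1+r)\,j\qquad\text{and}\qquad(t_1-t_2)\,j'\ge rj . \eqno(4) $$

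Choose $\alpha_j\in K$ with $b^{-\sigma j-1}<|\alpha_j|\le b^{-\sigma j}$, and put $v_j=u_j/\alpha_j=O(b^{-t_1j})$. As $t_1>1$, we may assume that $|v_j|\le b^{-j}$. With all indices in $J'$, we define
$$ c_j=[v_j]_{j'},\qquad\gamma=\sum_ic_i,\qquad\gamma_j=\sum_{i\ge j}c_i . $$
Then $c_j$ is a $j$-step function and $|v_j-c_j|\le b^{-j'}$. By (4), $c_j$ and $\gamma_j$ are $O(b^{-t_1j})$. By $(\star)$, $\gamma$ is flat of order $t$. We claim that there is a function $G$ of the required kind such that, on $A$,
$$ G(z,\gamma)=\sum_{j\in J'}\alpha_j\,\gamma_j\,\tau_j(z)^a . \eqno(5) $$

{\it The $p$-adic case.} Put
$$ G(z,w)=\sum_{j\in J'}\alpha_jd_j\,\tau_j(z)^a\,\tau_j(w) $$
on $\Z_p^2$, and $G=0$ elsewhere. On each ball of radius $\delta=p^{-j}$, the $j$-th term is a polynomial whose Taylor coefficients of order $\beta$ are at most $\delta^{\sigma+1-|\beta|}$ in absolute value. So for two points at distance $D$, the term of index $\gamma$ in the expansion of its coefficient of order $\beta$ is at most
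$$ \delta^{\sigma+1-s}\,D^{s-|\beta|}\,(D/\delta)^{|\beta+\gamma|-s}. $$
If $D\le\delta$, the left side of (1) consists of such terms with $|\beta+\gamma|>s$. If $D>\delta$, we bound its terms one by one, and they have $|\beta+\gamma|<s$. Hence the $j$-th term of $G$ has norm $O(p^{-(\sigma+1-s)j})$ in $\Lambda^s$. Since $\sigma>s-1$, we get $G\in\Lambda^s(\Q_p^2)$.

The expansion of $c_i$ involves only the powers $p^i,\dots,p^{i'-1}$. So $[\gamma]_j=\gamma-\gamma_j$, that is, $d_j\tau_j(\gamma)=\gamma_j$. This proves (5).

{\it The real case.} Let $\pi(\tau)=\tau^{a+1}/(a+1)$ and $\eta_j=\eta j^{-2}$. Choose a smooth $1$-periodic function $\varphi_j$, equal to $\pi$ on $[\eta_j/2,1-\eta_j/2]$, whose $i$-th derivative is $O(j^{2i})$ for $0\le i\le k+1$. Put
$$ g(z)=\sum_{j\in J'}\alpha_jd_j\,\varphi_j(z/d_j). $$
The $j$-th term has norm $O(j^{2s}2^{-(\sigma+1-s)j})$ in $\Lambda^s$, so $g\in\Lambda^s(\R)$.

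For $i<j$ we have $c_i\in d_{i'}\Z\subset d_j\Z$, hence $\gamma-\gamma_j\in d_j\Z$. On $A$ we have $\tau_j(z)\in[\eta_j,1-\eta_j]$. Since $t_1>1$, we may also assume that $(a+1)|\gamma_j|/d_j\le\eta_j/2$. Therefore, for the integers $0\le\mu\le a+1$,
$$ \varphi_j\Bigl(\frac{z+\mu\gamma}{d_j}\Bigr)=\pi\Bigl(\tau_j(z)+\mu\,\frac{\gamma_j}{d_j}\Bigr). $$
By Lagrange interpolation there are $\lambda_\mu\in\Q$ such that $\sum_{\mu=0}^{a+1}\lambda_\mu P(\mu)=P'(0)$ for all polynomials $P$ of degree at most $a+1$. Thus
$$ \sum_\mu\lambda_\mu\,g(z+\mu\gamma)=\sum_{j\in J'}\alpha_j\,\gamma_j\,\pi'(\tau_j(z)), $$
which is (5).

{\it The remainder.} In both cases, (5) gives
$$ \sum_{j}u_j\tau_j(z)^a-G(z,\gamma)=\sum_j\alpha_j(v_j-c_j)\,\tau_j(z)^a-\sum_ic_i\sum_{j<i}\alpha_j\tau_j(z)^a , $$
with all indices in $J'$. We substitute (3) and collect the coefficient of $z^e$.
\begin{itemize}
\item In the first sum, the $j$-th term gives a $j$-step function. By (4) it is $O(b^{rj-j'})=O(b^{-t_1j})$.
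\item In the second sum, the term $i=j'$ gives an $i$-step function. By (4) it is $O(b^{-t_1i+rj})=O(b^{-t_2i})$. The term with the least $i$ is zero.
\end{itemize}
By $(\star)$, the coefficient of $z^e$ is flat of order $t$. We conclude by summing over the $R$ classes.
\qed

We now apply Proposition 3 to each series in Proposition 2, and Proposition 1 to all the flat functions that appear. This gives $({\cal S})$. Products are expressed by $4uv=(u+v)^2-(u-v)^2$, and powers and multiplications by constants are functions of one variable. We have proved our main result.

\begin{prop}
Let $1\le m<n$ and $k\ge1$, and let $r$ satisfy $(2)$.
\begin{itemize}
\item If $m\ge2$, every $f\in\Lambda^r(\Z_p^n)$ is equal on $\Z_p^n$ to a $C^k$ superposition in $m$ variables.
\item For every $\varepsilon>0$ there is a compact set $A\subset[0,1]^n$ of measure greater than $1-\varepsilon$ on which every $f\in\Lambda^r([0,1]^n)$ is equal to a $C^k$ superposition in $m$ variables.
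\end{itemize}
The superposition has the form $({\cal S})$, with $\Psi$ independent of $f$. The number of its components depends only on $n,m,k,r$.
\end{prop}

{\bf Remark:} The reduction of $G$ to one variable uses non-constant periodic functions at every scale. A continuous function on $\Z_p$ with period $w$ is constant on the cosets of $w\Z_p$, so this step has no $p$-adic counterpart. This is why we need $m\ge2$ over $\Q_p$.

\section{Applications}

We first return to Hilbert's question. Then we compare Proposition 4 with the two obstructions recalled in the introduction.

\subsection{Application to Hilbert's thirteenth problem}

An analytic function satisfies (2) for every $k$. This applies to the root of $({\cal H})$ with $X(0,0,0)=-1$, which is a simple root and so is analytic near the origin, over $\R$ and over every $\Q_p$. After a rescaling of the variables we obtain:

\begin{coro}
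Let $k$ be finite. Every $p$-adic analytic function, and in particular this root of $({\cal H})$, is locally a superposition of $C^k$ functions of two variables. Every real analytic function is, on a cube and outside a set of arbitrarily small measure, a superposition of $C^k$ functions of one variable and addition.
\end{coro}

In the real statement, Lebesgue measure plays no special role.

\begin{coro}
Let $\mu$ be a Borel probability measure on $[0,1]^n$, let $\varepsilon>0$, and let $r$ satisfy $(2)$. There is a compact set of $\mu$-measure greater than $1-\varepsilon$ on which every $f\in\Lambda^r([0,1]^n)$ is a $C^k$ superposition in $m$ variables. The number of components does not depend on $f$, $\mu$ or $\varepsilon$.
\end{coro}

\proof Take $A$ as in Proposition 4, with complement of measure less than $2^{-n}\varepsilon$. For fixed $x\in[0,1]^n$ and uniformly distributed $\omega\in[0,1]^n$, the probability that $(x+\omega)/2\notin A$ is less than $\varepsilon$. By Fubini's theorem, there is an $\omega$ for which $\{x\mid(x+\omega)/2\in A\}$ has $\mu$-measure greater than $1-\varepsilon$. Extend $f$ to $\R^n$ by Whitney's theorem, and apply Proposition 4 to $y\mapsto f(2y-\omega)$.
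\qed

\subsection{Application to the sharpness of the classical obstructions}

We check that both obstructions hold over $\Q_p$ and on sets of positive measure. Here $1\le m<n$, and $K$ is $\R$ or $\Q_p$. The first proof adapts Kolmogorov's entropy proof \cite{kol1} of Vitushkin's theorem.

\begin{prop}
If $0<r<n/m$, some $f\in\Lambda^r(I^n)$ agrees with no $C^1$ superposition in $m$ variables on any set of positive measure.
\end{prop}

\proof Fix the scheme of a superposition and a ball that contains all its intermediate values with a margin. Fix also bounds for the components and for their Lipschitz constants on that ball. In this way we sort the superpositions into countably many classes ${\cal C}$. Replace each component by a function that is constant on cells of size comparable to $\epsilon$ and takes its values in a grid of comparable mesh. This shows that each ${\cal C}$ has a uniform $\epsilon$-net made of $\exp O(\epsilon^{-m}\log(1/\epsilon))$ Borel functions.

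Take $r<r_1<r_2<n/m$ and an integer $D>r_2/r_1$, and let $j$ run over the powers of $D$. Over $\R$, let $\phi$ be smooth, positive on $(0,1)^n$ and zero elsewhere. Over $\Q_p$, let $\phi$ be the indicator function of $\Z_p^n$. Consider
$$ f(x)=\sum_j\omega_j\,\xi_{j,[x]_j}\,\phi(\tau_j(x)), $$
where $|\omega_j|$ is comparable to $b^{-r_1j}$ and the $\xi_{j,c}$ are independent and uniformly distributed in $I$. The $j$-th term has norm $O(b^{-(r_1-r)j})$ in $\Lambda^r$, so $f\in\Lambda^r(I^n)$. The sum $f_j$ of the terms up to $j$ satisfies $|f-f_j|\le b^{-r_2j}$ for large $j$.

Fix a class ${\cal C}$ and $\theta>0$. Choose $c>0$ such that $\{|\phi|<c\}$ has measure less than $\theta/2$ in $I^n$. For $S$ in the $b^{-r_2j}$-net of ${\cal C}$, put
$$ E_S=\bigl\{x\in I^n\ \big|\ |\phi(\tau_j(x))|\ge c,\ \ |f_j(x)-S(x)|\le2b^{-r_2j}\bigr\}. $$
Condition on the levels before $j$. The measure of $E_S$ is then a sum of $b^{nj}$ independent variables with values in $[0,b^{-nj}]$, one for each cube of level $j$. Its expectation is $O(b^{-(r_2-r_1)j})$. By Hoeffding's inequality, for large $j$ it is at least $\theta/2$ with probability at most $\exp(-\theta^2b^{nj}/8)$. Since $mr_2<n$, the probability that this happens for some $S$ in the net tends to $0$.

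But it does happen for all large $j$ if $f$ agrees with an element of ${\cal C}$ on a set of measure at least $\theta$. So this last event has probability zero. We conclude by taking the union over ${\cal C}$ and over rational $\theta$.
\qed

The second proof is the count of Hilbert and Ostrowski \cite{ost}, carried out at density points.

\begin{prop}
Let $f$ be an everywhere convergent power series on $K^n$ whose coefficients are algebraically independent over $\Q$. Suppose that $f$ agrees on a set of positive measure with a $C^k$ superposition $S$ in $m$ variables which has $M$ components, counted with repetition. Then
$$ M\left(\binom{k+m}{m}-1\right)\ \ge\ \binom{k+n}{n}-1 . $$
In particular, $f$ agrees with no $C^\infty$ superposition in $m$ variables on a set of positive measure.
\end{prop}

\proof By the chain rule, the Taylor coefficients of $S$ of orders $1$ to $k$ are polynomials in those of the components. These polynomials have integer coefficients and depend only on the scheme. If the inequality fails, there are more polynomials than variables. So some nonzero polynomial $\Pi$ over $\Q$ vanishes on the Taylor coefficients of $S$ at every point.

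At a density point of $\{f=S\}$, the Taylor polynomial of order $k$ of $f-S$ is zero. Otherwise its lowest homogeneous part would force $f\ne S$ on a truncated cone of positive density. Hence $\Pi$ vanishes on the Taylor coefficients of $f$ on a set of positive measure. By analyticity it vanishes on them everywhere, and at the origin this contradicts the hypothesis. For fixed $M$ the inequality fails when $k$ is large, which gives the last assertion.
\qed

Thus the number of components in Proposition 4 has to grow with $k$. Propositions 4, 5 and 6 together give the answer announced in the abstract.

\begin{coro}
Take $2\le m<n$ and ask for equality on $\Z_p^n$, or take $1\le m<n$ and ask for equality on $[0,1]^n$ outside sets of arbitrarily small measure.
\begin{itemize}
\item All analytic functions are $C^k$ superpositions in $m$ variables if and only if $k<\infty$.
\item All functions of class $\Lambda^r$ are $C^1$ superpositions in $m$ variables when $r>n/m$, and not all are when $r<n/m$.
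\end{itemize}
\end{coro}

\begin{thebibliography}{Ya-Zh}

\bibitem[Arn]{arn} V.I. Arnol'd, {\em On functions of three variables}, Dokl. Akad. Nauk SSSR {\bf 114} (1957), p. 679--681.

\bibitem[Fri]{fri} B.L. Fridman, {\em An improvement in the smoothness of the functions in A.N. Kolmogorov's theorem on superpositions}, Dokl. Akad. Nauk SSSR {\bf 177} (1967), p. 1019--1022.

\bibitem[Hil]{hil} D. Hilbert, {\em Mathematische Probleme}, Nachr. Ges. Wiss. G\"ottingen (1900), p. 253--297.

\bibitem[Ko1]{kol1} A.N. Kolmogorov, {\em Estimates of the minimal number of elements of $\varepsilon$-nets in various functional classes and their application to the question of representability of functions of several variables by superpositions of functions of fewer variables}, Uspekhi Mat. Nauk {\bf 10} (1955), no. 1.

\bibitem[Ko2]{kol2} A.N. Kolmogorov, {\em On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR {\bf 114} (1957), p. 953--956.

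\bibitem[Nag]{nag} T. Nagler, {\em Optimal approximation of smooth functions by ReLU neural networks}, arXiv:2610.22693 (2026).

\bibitem[Ost]{ost} A. Ostrowski, {\em \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. {\bf 8} (1920), p. 241--298.

\bibitem[Sch]{schik} W.H. Schikhof, {\em Ultrametric Calculus}, Cambridge University Press, 1984.

\bibitem[S-H]{sch} J. Schmidt-Hieber, {\em The Kolmogorov--Arnold representation theorem revisited}, Neural Networks {\bf 137} (2021), p. 119--126.

\bibitem[Ste]{ste} E.M. Stein, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Vi1]{vit1} A.G. Vitushkin, {\em On Hilbert's thirteenth problem}, Dokl. Akad. Nauk SSSR {\bf 95} (1954), p. 701--704.

\bibitem[Vi2]{vit2} A.G. Vitushkin, {\em On Hilbert's thirteenth problem and related questions}, Russian Math. Surveys {\bf 59} (2004), p. 11--25.

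\bibitem[Vi-He]{vihe} A.G. Vitushkin, G.M. Henkin, {\em Linear superpositions of functions}, Russian Math. Surveys {\bf 22} (1967), p. 77--125.

\bibitem[Ya-Zh]{yazh} D. Yarotsky, A. Zhevnerchuk, {\em The phase diagram of approximation rates for deep neural networks}, Advances in Neural Information Processing Systems {\bf 33} (2020).

\bibitem[Zub]{zub} A.P. Zubarev, {\em On the analog of the Kolmogorov--Arnold superposition representation for continuous functions of several $p$-adic variables}, 2025.

\end{thebibliography}
\end{document}
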